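# A direct proof of the equivalence between ko-spaces and distributive bi-dcpos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini and Jung proved that ko-spaces, distributive bi-dcpos and distributive embedded bi-dcpos form equivalent, self-dual categories. Their proof passes through concept lattices and rests on a distributivity theorem of Erné. We give a short proof from the definitions and Zorn's lemma: the points of a bi-dcpo are its maximal unrelated pairs, and one application of the cut rule shows that these pairs are prime. The argument also answers a question of Abbadini and Jung on bifounded polarities. Finally, we show that Zorn's lemma cannot be avoided, since the representation theorem is equivalent to the axiom of choice.

## 1. Introduction

The following is the main result of Abbadini and Jung [1, Theorems 4.18 and 5.24]. All terms are defined in Section 2.

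**Theorem.** *The following categories are equivalent and self-dual, hence also dually equivalent:*

1. *$\mathsf{KO}$: ko-spaces and c-relations;*
2. *$\mathsf{DBiDcpo}$: distributive bi-dcpos and Galois morphisms;*
3. *$\mathsf{DEBiDcpo}$: distributive embedded bi-dcpos and embedded Galois morphisms.*

*Their objects correspond one-to-one up to structure-preserving bijection.*

### The previous proof

The only previous proof I know is the one in [1]. (Marquès [6] studies related dualities for continuous posets, but leaves distributivity aside.) It has four stages.

1. A bi-dcpo is embedded in its concept lattice by the fundamental theorem of formal concept analysis [5].
2. The concept lattice is shown to be distributive by citing Erné [2, Theorem 7.9]: a doubly founded polarity satisfies the cut rule if and only if its concept lattice is distributive. Abbadini and Jung remark that the direction they need "seems to be far from trivial".
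3. Double arrows, bifoundedness and completely prime pairs are transferred between the polarity and the lattice. The lattice is then shown to be a Raney lattice, and hence a lattice of upsets.
4. Morphisms are handled by citing Erné's categorical form of the fundamental theorem [3] and the Galatos–Jipsen description of weakening relations [4, Lemma 6.6].

### What is new

Our proof builds the space directly from the bi-dcpo. It applies the cut rule only at maximal pairs, where the rule is easy to use (Lemma 2). Distributivity therefore never has to be lifted to a completion, and no completion is constructed. This removes stages 1 and 2 and the transfer results of stage 3. A single computation with morphisms (Proposition 4) replaces both equivalences of stage 4.

The whole proof is Section 3. It quotes no result from [1] or its sources. Section 4 contains two further results, which the proof does not need:

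- A bifounded polarity satisfies the cut rule if and only if its concept lattice is distributive. This answers the question in [1, Remark 4.8].
- Over ZF, the representability of all distributive bi-dcpos by ko-spaces is equivalent to the axiom of choice.

The techniques are classical. Maximal pairs go back to Urquhart [9], and are the double arrows of formal concept analysis [5]. Combining maximality with cut is the Lindenbaum argument, as in Scott [8]. The same combination appears in [1, Lemma 4.9], inside a lattice already known to be distributive. Proposition 3(b) is the usual computation behind Raney's representation [7], and Proposition 4 adapts the correspondence in [4]. I know Erné's Theorem 7.9 through its statement in [1], and I claim no priority for Lemma 2 as an isolated statement.

## 2. Definitions

The definitions are those of [1]. Directed and codirected sets are nonempty.

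### Bi-dcpos

A *polarity* $(K,O,\lhd)$ is a relation $\lhd$ between sets $K$ and $O$. The letters $h,k,l$ range over $K$, and $u,v,w$ over $O$. The *specialization preorders* are
$$k\le l\iff \forall u\,(l\lhd u\Rightarrow k\lhd u),\qquad u\le v\iff\forall k\,(k\lhd u\Rightarrow k\lhd v).$$
They satisfy *weakening*: $h\le k\lhd u\le w$ implies $h\lhd w$. The polarity is *purified* if both preorders are partial orders.

A *bi-dcpo* is a purified polarity such that:

- **(D)** $K$ has codirected meets and $O$ has directed joins.
- **(C)** If $F\subseteq K$ is codirected, $I\subseteq O$ is directed and $\bigwedge F\lhd\bigvee I$, then $k\lhd u$ for some $k\in F$ and $u\in I$.

It is *distributive* if it satisfies the following rule.

- **(Cut)** If $l\lhd v$ and the two conditions below hold, then $k\lhd u$:
  - (i) every $w\ge u$ with $l\lhd w$ satisfies $k\lhd w$;
  - (ii) every $h\le k$ with $h\lhd v$ satisfies $h\lhd u$.

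A *Galois morphism* $(K,O,\lhd)\to(K',O',\lhd')$ is a pair of functions $f\colon K\to K'$ and $g\colon O'\to O$ with $f(k)\lhd' u'\iff k\lhd g(u')$.

### Embedded bi-dcpos

A *double base lattice* $(L,K,O)$ is a complete lattice $L$ with subsets $K,O$ satisfying *density*: every element is a join of elements of $K$ and a meet of elements of $O$. It is an *embedded bi-dcpo* if $K$ is closed under codirected meets, $O$ is closed under directed joins, and (C) holds for $\le$. It is *distributive* if $L$ is a distributive lattice.

An *embedded Galois morphism* $(L,K,O)\to(L',K',O')$ consists of a map $f\colon L\to L'$ and a right adjoint $g$ of $f$, with $f[K]\subseteq K'$ and $g[O']\subseteq O$. Both kinds of Galois morphism compose componentwise.

### Ko-spaces

For a poset $X$, let $\operatorname{Up}X$ be its lattice of upsets, and write $x^*=X\setminus{\downarrow}x$. Every upset $A$ satisfies
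$$x\in A\iff{\uparrow}x\subseteq A\iff A\not\subseteq x^*. \tag{1}$$

A *ko-space* $(X,\mathcal K,\mathcal O)$ is a poset with two families of upsets such that:

- $\mathcal K$ contains every ${\uparrow}x$ and is closed under codirected intersections;
- $\mathcal O$ contains every $x^*$ and is closed under directed unions;
- (C) holds for $\subseteq$.

For $R\subseteq X\times Y$, let $R[A]$ be the direct image of $A$, and put $R^{\leftarrow}[V]=\{x: R[x]\subseteq V\}$. Call $R$ a *weakening relation* if $x'\le x\mathrel R y\le y'$ implies $x'\mathrel R y'$. A *c-relation* between ko-spaces is a weakening relation such that $R[-]$ maps $\mathcal K_X$ into $\mathcal K_Y$ and $R^{\leftarrow}[-]$ maps $\mathcal O_Y$ into $\mathcal O_X$. Composition is relational composition, and the identity is $\le$.

## 3. Proof of the theorem

### 3.1. The functors

We first define
$$\mathsf{KO}\xrightarrow{\ E\ }\mathsf{DEBiDcpo}\xrightarrow{\ B\ }\mathsf{DBiDcpo}.$$

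Put $E(X,\mathcal K,\mathcal O)=(\operatorname{Up}X,\mathcal K,\mathcal O)$. The lattice is distributive, and density holds because $A=\bigcup_{x\in A}{\uparrow}x=\bigcap_{x\notin A}x^*$ for every upset $A$. The remaining axioms are those of a ko-space.

Put $E(R)=(R[-],R^{\leftarrow}[-])$. These maps send upsets to upsets, and they are adjoint since $R[A]\subseteq V\iff A\subseteq R^{\leftarrow}[V]$. Direct images of upsets respect composition and identities, and a left adjoint determines its right adjoint. So $E$ is a functor.

Put $B(L,K,O)=(K,O,\le)$, and let $B$ act on morphisms by restriction. By density the specialization orders are the orders inherited from $L$, so this is a bi-dcpo. Again by density, conditions (i) and (ii) say that $k\le u\vee l$ and $k\wedge v\le u$. Together with $l\le v$, they give
$$k=k\wedge(u\vee l)=(k\wedge u)\vee(k\wedge l)\le u .$$
Thus (Cut) holds.

### 3.2. Points

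Let $P=(K,O,\lhd)$ be a purified polarity. Order the set of unrelated pairs
$$N=\{(k,u): k\ntriangleleft u\}$$
by putting $(k,u)\sqsubseteq(k',u')$ when $k'\le k$ and $u\le u'$. A *point* of $P$ is a maximal element $x=(k_x,u_x)$ of $N$.

**Lemma 1.** *In a bi-dcpo, every element of $N$ lies below a point.*

*Proof.* Let $(k_i,u_i)_i$ be a nonempty chain in $N$. Any two members have an upper bound in $N$, so weakening gives $k_i\ntriangleleft u_j$ for all $i,j$. By (D) and (C), the pair $(\bigwedge_i k_i,\bigvee_i u_i)$ exists and lies in $N$. It is an upper bound of the chain, so Zorn's lemma applies. ∎

**Lemma 2.** *If (Cut) holds, then every point $x$ satisfies, for all $l$ and $v$,*
$$l\ntriangleleft u_x\iff k_x\le l,\qquad\qquad k_x\ntriangleleft v\iff v\le u_x. \tag{2}$$

*Proof.* Suppose $l\lhd v$. Since $k_x\ntriangleleft u_x$, condition (i) or (ii) of (Cut) fails at $(k_x,u_x)$. A counterexample $w$ to (i) gives $x\sqsubseteq(k_x,w)\in N$, so $w=u_x$ by maximality. Likewise a counterexample $h$ to (ii) equals $k_x$. Hence
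$$l\lhd v\quad\Longrightarrow\quad l\lhd u_x\ \text{ or }\ k_x\lhd v .$$
By the definition of the specialization orders, this gives both forward implications in (2). The backward implications follow from $k_x\ntriangleleft u_x$ and weakening. ∎

### 3.3. Objects

Let $P$ be a distributive bi-dcpo and $X$ its set of points. By (2), the following three conditions on $x,y\in X$ are equivalent:
$$k_y\le k_x\iff k_x\ntriangleleft u_y\iff u_y\le u_x. \tag{3}$$
Write $x\le y$ when they hold. This is a partial order, because $K$ and $O$ are posets. Define upsets of $X$ by
$$\hat k=\{x: k_x\le k\},\qquad \hat u=\{x: k_x\lhd u\}=\{x: u\not\le u_x\},$$
where the last equality is (2). Put $\operatorname{pt}P=(X,\{\hat k:k\in K\},\{\hat u:u\in O\})$.

**Proposition 3.**

*(a) $\operatorname{pt}P$ is a ko-space, and the maps $k\mapsto\hat k$ and $u\mapsto\hat u$ give an isomorphism $P\cong BE(\operatorname{pt}P)$.*

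*(b) If $P=B(L,K,O)$, these maps extend to an isomorphism $(L,K,O)\cong E(\operatorname{pt}P)$.*

*Proof.* (a) First,
$$k\lhd u\iff\hat k\subseteq\hat u. \tag{4}$$
The forward implication is weakening. If $k\ntriangleleft u$, Lemma 1 gives a point above $(k,u)$, and that point lies in $\hat k\setminus\hat u$.

Both maps are monotone. By (4) and the definition of the specialization orders, they also reflect the order. So they are order isomorphisms onto their images. For codirected $F\subseteq K$ and directed $I\subseteq O$, the formulas $\hat k=\{x:k_x\le k\}$ and $\hat u=\{x:u\not\le u_x\}$ give
$$\widehat{\textstyle\bigwedge F}=\bigcap_{k\in F}\hat k,\qquad \widehat{\textstyle\bigvee I}=\bigcup_{u\in I}\hat u .$$
Thus the two families have the required closure properties, and they inherit (C) through (4). Finally, (3) gives $\widehat{k_x}={\uparrow}x$ and $\widehat{u_x}=x^*$. So $\operatorname{pt}P$ is a ko-space, and (4) shows that the two bijections form an isomorphism.

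(b) For $a\in L$ put $\hat a=\{x:k_x\le a\}$. This is a monotone map $L\to\operatorname{Up}X$ extending both earlier maps.

It reflects the order. Indeed, if $a\not\le b$, density gives $k\le a$ and $u\ge b$ with $k\not\le u$. Then $\hat k\not\subseteq\hat u$ by (4), so $\hat a\not\subseteq\hat b$.

It is also surjective. Given an upset $A$, put $a=\bigvee_{x\in A}k_x$, so that $A\subseteq\hat a$. If $y\notin A$, then no $x\in A$ is below $y$, so (3) gives $k_x\le u_y$ for all $x\in A$. Hence $a\le u_y$. Since $k_y\not\le u_y$, we get $y\notin\hat a$. Thus $\hat a=A$. ∎

### 3.4. Morphisms

**Proposition 4.** *The functor $BE$ is full and faithful.*

*Proof.* Let $(f,g)\colon BE(X)\to BE(Y)$ be a Galois morphism. A weakening relation satisfies $R[x]=R[{\uparrow}x]$, so the only possible preimage of $(f,g)$ is given by
$$x\mathrel R y\iff y\in f({\uparrow}x).$$
For $A\in\mathcal K_X$ and $y\in Y$, (1) and the Galois condition give
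$$y\in f(A)\iff f(A)\not\subseteq y^*\iff A\not\subseteq g(y^*). \tag{5}$$
Taking $A={\uparrow}x$ shows that $x\mathrel R y\iff x\notin g(y^*)$. Since $f({\uparrow}x)$ and $g(y^*)$ are upsets, $R$ is a weakening relation. Moreover, (5) now says that $f(A)=R[A]$. For $V\in\mathcal O_Y$,
$$x\in g(V)\iff{\uparrow}x\subseteq g(V)\iff f({\uparrow}x)\subseteq V\iff R[x]\subseteq V,$$
so $g(V)=R^{\leftarrow}[V]$. Hence $R$ is a c-relation and $BE(R)=(f,g)$. ∎

### 3.5. Conclusion

**Equivalence.** By Propositions 3(a) and 4, $BE$ is an equivalence. The functor $B$ is faithful, because a left adjoint preserves joins and so is determined by its values on $K$. As $BE$ is full and faithful and $B$ is faithful, $E$ is full and faithful. By Proposition 3(b), $E$ is an equivalence. Hence so is $B$.

**Self-duality.** Passing from $(K,O,\lhd)$ to $(O,K,\rhd)$ reverses both specialization orders, preserves (D) and (C), and exchanges (i) with (ii). Together with $(f,g)\mapsto(g,f)$, this is a contravariant involution of $\mathsf{DBiDcpo}$. So all three categories are self-dual.

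These are the self-dualities of [1]. Under $B$, the involution corresponds to $(L,K,O)\mapsto(L^{\mathrm{op}},O,K)$. Under $E$, complementation of subsets identifies that involution with de Groot duality,
$$(X,\mathcal K,\mathcal O)\mapsto\bigl(X^{\mathrm{op}},\{X\setminus V:V\in\mathcal O\},\{X\setminus A:A\in\mathcal K\}\bigr),\qquad R\mapsto R^{-1}.$$
The identification is natural because $R^{-1}[Y\setminus V]=X\setminus R^{\leftarrow}[V]$.

**Correspondence of objects.** The isomorphisms of Proposition 3 are structure-preserving bijections. It remains to recover a ko-space $X$ from $BE(X)$ by such a bijection. Put $p_x=({\uparrow}x,x^*)\in N$. By (1),
$$(A,V)\sqsubseteq p_x\iff x\in A\setminus V. \tag{6}$$
So every element of $N$ is below some $p_x$, and $p_x\sqsubseteq p_y$ only if $x=y$. Hence $x\mapsto p_x$ is a bijection onto the points of $BE(X)$. By (3) it is an order isomorphism, and by (1) it carries each $A\in\mathcal K\cup\mathcal O$ onto $\hat A$. This completes the proof of the theorem. ∎

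## 4. Two further results

### 4.1. Bifounded polarities

In the terminology of [1, 2], a polarity is *weakly distributive* if it satisfies (Cut). Following [1], it is *bifounded* if every element of $N$ lies below an element of $N$ that is maximal in each coordinate separately. Abbadini and Jung ask whether a bifounded polarity is weakly distributive exactly when its concept lattice is distributive [1, Remark 4.8].

Since the question concerns concept lattices, we use here the fundamental theorem of formal concept analysis [5, Theorem 3]. It states that every purified polarity is isomorphic to $(K,O,\le)$ for a double base lattice $(L,K,O)$ in which $L$ is its concept lattice.

**Corollary 5.** *For a bifounded polarity with concept lattice $L$, the following are equivalent:*

1. *(Cut) holds;*
2. *$L\cong\operatorname{Up}X$ for some poset $X$;*
3. *$L$ is distributive.*

*Proof.* Identifying elements that are equivalent in the specialization preorders affects neither the hypothesis nor the three conditions. So we may assume that the polarity is $(K,O,\le)$ for a double base lattice $(L,K,O)$.

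If $(k,u)\sqsubseteq(k',u')\in N$, then $(k',u)$ and $(k,u')$ lie in $N$ by weakening. Hence a pair that is maximal in each coordinate is a point, and bifoundedness is exactly the conclusion of Lemma 1.

The construction of the poset $X$, the proof of (4) and the proof that $L\to\operatorname{Up}X$ is an order isomorphism use only that conclusion and Lemma 2. This proves $1\Rightarrow2$. The implication $2\Rightarrow3$ is clear, and $3\Rightarrow1$ is the computation at the end of §3.1. ∎

### 4.2. Zorn's lemma is necessary

Stone's representation of distributive lattices needs only the prime ideal theorem. The present representation needs full choice.

**Proposition 6.** *Over ZF, the axiom of choice is equivalent to the statement that every distributive bi-dcpo is isomorphic to $(\mathcal K,\mathcal O,\subseteq)$ for some ko-space $(X,\mathcal K,\mathcal O)$.*

*Proof.* One direction is Proposition 3(a). For the other, let $(A_i)_{i\in J}$ be a family of nonempty sets. Replacing $A_i$ by $A_i\times\{0,1\}$, we may assume that each has at least two elements.

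Let $K$ and $O$ both be the set of partial choice functions for this family. Put $p\lhd q$ if $p$ and $q$ *conflict*, meaning that $p(i)\ne q(i)$ for some $i$ at which both are defined.

The specialization order on $O$ is inclusion. Clearly $q\subseteq q'$ implies $q\le q'$. Conversely, suppose $(i,a)\in q\setminus q'$. Take $b=q'(i)$ if this is defined, and any $b\in A_i\setminus\{a\}$ otherwise. Then $\{(i,b)\}$ conflicts with $q$ but not with $q'$, so $q\not\le q'$. By symmetry, the order on $K$ is reverse inclusion.

The polarity is therefore purified, and directed unions give (D). Condition (C) holds because a conflict between two unions is a conflict between two of their members.

To verify (Cut), suppose that $k$ and $u$ do not conflict, while $l$ and $v$ conflict at $i$. Extend $k\cup u$ to a partial choice function $r$ defined at $i$. Then $r$ conflicts with neither $k$ nor $u$, but it conflicts with $l$ or with $v$. So $w=r$ refutes (i), or $h=r$ refutes (ii).

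We thus have a distributive bi-dcpo, and $(\varnothing,\varnothing)\in N$. By hypothesis it is isomorphic to some $BE(X)$. An invertible Galois morphism $(f,g)$ gives bijections $f$ and $g^{-1}$ that preserve and reflect the relation, and hence preserve points. So the argument at (6), which uses no choice, shows that our bi-dcpo has a point $(p,q)$.

Given $i\in J$, extend $p\cup q$ to a partial choice function $r$ defined at $i$. Then $(p,q)\sqsubseteq(r,r)\in N$, so $p=r$ by maximality. Thus $p$ is defined at every $i$, and is a choice function. ∎
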